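# Stable Solitons and an Integrable Case of the Nonlinear $q$-Deformed Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the one-dimensional $q$-deformed Schrödinger equation of Rego-Monteiro and Curado, for which solitonic profiles were found numerically when $q<0$. We obtain these solitons by quadrature and show that they are normalizable exactly when $q<-1/2$. Their Hamiltonian diverges, and we renormalize it. For every $q<0$ we prove a sharp inequality between energy and momentum in which only the solitons give equality. We solve the initial value problem locally in time and show that these solitons are orbitally stable throughout the lifetime of the solution. At $q=-1$ the equation has a Lax pair for every potential, the free solutions are global, and stability holds for all time. For $q\neq0,\pm1$ there are no higher symmetries.

*Keywords:* $q$-deformation; Solitons; Orbital stability; Lax pair.

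## 1. Introduction

The cubic nonlinear Schrödinger equation owes much of its importance to two facts: in one dimension it is integrable [3], and its solitons are stable [4]. It is natural to ask whether either fact survives when the nonlinearity is moved to the kinetic term.

A deformation of this kind, motivated by nonextensive statistical mechanics, was introduced in [2]. Rego-Monteiro and Curado [1] recently proposed another one, the qNLSE, which needs only one field and has a continuity equation for the density $\rho=|\Psi|^{2q}$. They solved it to first order in $1-q$ and computed travelling waves numerically. For $q<0$ they found localized densities, illustrated at $q=-1$, and left their study open.

These profiles are unusual, because $\rho$ decays only when $\Psi$ grows. The Hamiltonian $\int|\Psi_x|^2dx$ of [1] is infinite on them. The closest stability results that we know, for equations with intensity-dependent dispersion [5–7] and other quasilinear models [8], concern bounded profiles and do not apply.

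In this paper we prove that the solitons of [1] are global minimizers of a renormalized energy at fixed momentum, for every $q<0$, and we deduce their stability. The minimization completes a square in the manner of Bogomolny [9], and the passage to stability follows Cazenave and Lions [4]. We also show that $q=-1$ is an integrable case. The systems to which the qNLSE then reduces are known [10, 11, 13, 14]. What is new there is the reduction and its use for growing wave functions.

In Section 2 we compute the solitons. In Section 3 we renormalize the Hamiltonian and prove the sharp inequality. In Section 4 we construct the time evolution and prove stability. In Section 5 we treat integrability and global solutions. Section 6 contains the final comments.

## 2. Exact Solitons

In one dimension the equation of [1] can be written as

$$i|\Psi|^{2q-2}\Psi_t+\Psi_{xx}-V\Psi=0. \tag{1}$$

Here $t=\hbar T/(2m_0q)$, where $T$ is the physical time and $m_0$ the mass, and $V(x)$ is measured in units of $\hbar^2/2m_0$. We write

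$$\Psi=re^{i\theta},\quad \rho=r^{2q},\quad b=r^{2q-2},\quad U=r^2\theta_x,\quad \chi=\Psi_t/\Psi=\xi+i\eta .$$

Then eq. (1) is equivalent to

$$\rho\xi=-U_x,\qquad \rho\eta=\operatorname{Re}(\bar\Psi\Psi_{xx})-Vr^2 . \tag{2}$$

The first relation is the continuity equation $\rho_t=-2qU_x$. Except in Subsections 5.1 and 5.2, we take $q<0$ and $V=0$.

A travelling wave $\Psi=\phi(x-vt)$ satisfies

$$\phi''=iv|\phi|^{2q-2}\phi' , \tag{3}$$

so $|\phi'|$ is constant. We call it a *soliton* if $\phi$ never vanishes and $\rho\to0$ at both ends. Then $|\phi|$ has a minimum. Using translation, reflection, a constant phase and the scalings of $x$ and $\Psi$, we normalize this minimum to $\phi(0)=1$, $\phi'(0)=i$. One parameter remains, and we write $v=2q\beta$.

Eq. (3) gives $U'=\beta\rho'$. Together with $|\phi'|=1$ this yields

$$U=j(r)\equiv1-\beta+\beta r^{2q},\qquad r'^2=\sigma(r)^2,\qquad \sigma(u)\equiv\sqrt{1-j(u)^2/u^2}.$$

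We have a soliton exactly when $\sigma^2$ has a simple zero at $u=1$ and is positive for $u>1$. It is given by

$$|x|=\int_1^r\frac{du}{\sigma(u)},\qquad \theta=\operatorname{sgn}(x)\int_1^r\frac{j(u)\,du}{u^2\sigma(u)} . \tag{4}$$

As $x\to\pm\infty$,

$$r=|x|+\ell+O(|x|^{-1}),\qquad \frac{\phi}{|\phi|}=\pm\phi'+O(|x|^{-1}),\qquad \phi''=O(|x|^{2q-2}), \tag{5}$$

where

$$\ell=1+\int_1^\infty\Big(1-\frac1{\sigma(u)}\Big)du .$$

Thus $\rho\sim|x|^{2q}$, and the total probability $N=\int\rho\,dx$ is finite exactly when $q<-1/2$.

The sign of $\ell$ will be decisive. For $\beta=0$ we have $\phi=1+ix$ and $\ell=0$. For $0<\beta\le2$ we have $|j(u)|<1$ when $u>1$, so the soliton exists for every $q<0$, and comparison with $\beta=0$ gives $\ell>0$. Solitons with $\beta<0$ have $j>1$ and $\ell<0$.

The profile equation solved in [1] is eq. (3) with $v=q$. The initial values are not listed there. The choice $\phi(0)=1$, $\phi'(0)=i$, which gives the plane wave of [1] at $q=1$, corresponds to $\beta=1/2$. Any other slope $i\kappa$ with $\kappa\geq1/4$ rescales to $\beta=1/(2\kappa)$ and also has $\ell>0$.

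## 3. Renormalized Hamiltonian

### 3.1 States, Energy and Momentum

Fix a soliton $\phi$. Let $X$ be the space of functions with $f(+\infty)=f(-\infty)$ and

$$\|f\|_X^2=\int\Big[(1+x^2)|f'|^2+\frac{|f|^2}{1+x^2}\Big]dx<\infty .$$

Under $x=\tan\vartheta$ this is the Sobolev space $H^1$ of a circle. It is therefore an algebra, compactly embedded in the continuous functions on $\mathbb R\cup\{\infty\}$.

For $\Psi=\phi f$ with $f\in X$ we put $\|\Psi\|=\|f\|_X$ and

$$\Psi=\gamma\phi+w,\qquad \gamma=f(\infty).$$

By Hardy's inequality, $\phi X$ consists exactly of the functions of this form with $w'\in L^2$, and $\|\Psi\|$ is equivalent to $|\gamma|+|w(0)|+\|w'\|_2$. Also $w=o(|x|^{1/2})$. Translations preserve $\phi X$ and $\gamma$.

We call $\Psi$ a *state* if $f$ has no zero on $\mathbb R\cup\{\infty\}$ and has winding number zero. States form an open set containing $\phi$. They all have the same total phase change $\Theta=\int\theta'dx$. For a state we write

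$$c=|\gamma|>0,\qquad m=\min|\Psi|>0 .$$

To renormalize the energy we expand $-\int\bar\Psi\Psi''dx$ and move the second derivatives off $w$:

$$E(\Psi)=\int\Big[|w'|^2-2\operatorname{Re}(\gamma\phi''\bar w)-|\gamma|^2\bar\phi\phi''\Big]dx . \tag{6}$$

By eq. (5) this is a bounded quadratic form on $\phi X$. It is real because $U$ has the same limit at both ends of the soliton. We denote the associated Hermitian form by $E(\cdot,\cdot)$. The momentum of a state is, up to a constant factor, that of [1]:

$$P(\Psi)=\int\rho\,\theta'\,dx .$$

It converges because $\theta'\in L^1$ and $\rho$ is bounded.

Let $E_*,P_*$ be the values at $\phi$. Integration by parts gives $E_*=\lim_{R\to\infty}(2R-2rr'(R))$, while eq. (3) gives $E_*=vP_*$. Hence

$$E_*=-2\ell,\qquad \beta P_*=\ell/|q| . \tag{7}$$

We need a second expression for $E$. As $x_\pm\to\pm\infty$, integration by parts gives

$$\int_{x_-}^{x_+}|\Psi'|^2dx=c^2(x_+-x_-)+E+2\ell c^2+2\operatorname{Re}\big[\gamma\phi'\bar w\big]_{x_-}^{x_+}+o(1).$$

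Eq. (5) and $|w|^2=o(|x|)$ give

$$c\,r(x_\pm)=c^2(|x_\pm|+\ell)\pm\operatorname{Re}(\gamma\phi'\bar w)(x_\pm)+o(1).$$

Eliminating the boundary terms, we find

$$E=2\ell c^2+\lim\Big\{\int_{x_-}^{x_+}(|\Psi'|^2+c^2)\,dx-2c\,[r(x_+)+r(x_-)]\Big\}. \tag{8}$$

In particular, $E$ is translation invariant.

### 3.2 Minimum of the Energy

**Theorem 1.** *Let $q<0$ and $\ell>0$, which includes all $0<\beta\le2$. Every state with $P>0$ satisfies*

$$E\ \ge\ E_*\,(P/P_*)^{1/q}. \tag{9}$$

*Equality holds exactly for $\Psi=Ae^{i\alpha}\phi(x-x_0)$, with $A>0$ and $\alpha,x_0\in\mathbb R$. If instead $\ell<0$, then $\phi$ is not even a local minimizer of $E$ at fixed $P$.*

*Proof.* Choose $x_0$ with $r(x_0)=m$ and define

$$\nu(x)=e^{i\theta}\Big[\operatorname{sgn}(x-x_0)\,\sigma(r/m)+i\,\frac{j(r/m)}{r/m}\Big].$$

This is the direction that a soliton of minimum modulus $m$ would have at the point $\Psi(x)$. Since $|\nu|=1$,

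$$|\Psi'|^2+c^2=|\Psi'-c\nu|^2+2c\big[\operatorname{sgn}(x-x_0)\,\sigma(r/m)\,r'+m\,j(r/m)\,\theta'\big].$$

The first term in the bracket is an exact derivative on each side of $x_0$. With $p=1-2q>1$, the second integrates to $m(1-\beta)\Theta+\beta m^pP$. Eq. (8) therefore becomes

$$E=2\ell c^2+2c\,(mK+\beta m^pP)+\|\Psi'-c\nu\|_2^2, \tag{10}$$

where

$$K=2\int_1^\infty(\sigma-1)\,du-2+(1-\beta)\Theta$$

does not depend on the state. For $\Psi=\phi$ we have $c=m=1$ and $\phi'=\nu$. Eqs. (7) and (10) then give $K=-p\ell/|q|$.

Now put

$$A=(P/P_*)^{1/(2q)},\qquad g(u)=\frac{u^p-pu+p-1}{p-1}.$$

Since $|q|=(p-1)/2$, eq. (10) turns into the identity

$$E+2\ell A^2=2\ell\,(c-A)^2+4\ell\,cA\,g(m/A)+\|\Psi'-c\nu\|_2^2 . \tag{11}$$

By strict convexity, $g\ge0$ and $g$ vanishes only at $u=1$. For $\ell>0$ this proves (9).

In the case of equality, $c=m=A$ and $\Psi'=A\nu$. After dividing $\Psi$ by $A$,

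$$r'=\operatorname{sgn}(x-x_0)\,\sigma(r),\qquad \theta'=j(r)/r^2 .$$

So $r=1$ on a closed interval containing $x_0$, and outside this interval $\Psi$ follows the two halves of the soliton (4). On the interval $\theta'=1$, so its length is added to the total phase change. That change must equal $\Theta$, and the interval is a point. Conversely, the functions listed in the theorem give equality.

Finally, for $\ell<0$ take $\Psi(x)=\phi(cx)$ with $c\neq1$ close to $1$. It has $P=P_*$, $m=1$ and $\Psi'=c\nu$. Eq. (11) gives $E-E_*=2\ell(c-1)^2<0$. ∎

## 4. Time Evolution

### 4.1 Local Solutions

We must choose a boundary condition at infinity. We treat two choices together, each described by a space $\mathcal V$ of allowed variations:

- *Clamped ends*, for any $q<0$: $\mathcal V=\{\zeta\in\phi X:\gamma=0\}$.
- *Joined ends*, for $q<-1/2$: $\mathcal V=\phi X$. Probability that leaves at one end returns at the other.

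In both cases $\mathcal V$ is stable under multiplication by $X$. It is also continuously and densely embedded in $L^2(b\,dx)$ for every state, because $b$ is comparable to $(1+|x|)^{2q-2}$.

A *solution* is a locally Lipschitz curve of states $\Psi(t)\in\phi+\mathcal V$ such that, for almost every $t$, $z=\Psi_t$ satisfies

$$i\int b\,z\,\bar\zeta\,dx=E(\Psi,\zeta)\qquad\text{for all }\zeta\in\mathcal V. \tag{12}$$

Compactly supported $\zeta$ give back eq. (1). A state in $\phi+\mathcal V$ is *regular* if eq. (12) holds for some $z\in\mathcal V$.

All states $\gamma\phi+w\in\phi+\mathcal V$ with $w\in C_c^\infty$ are regular, with $z=i\Psi''/b$. Regular states are therefore dense. By translation invariance, $\phi(x-vt)$ is a solution.

**Proposition 2.** *Every regular state $\Psi_0=\phi f_0$ is the initial value of a unique solution on a maximal open time interval. The solution remains regular. The existence time is bounded below in terms of upper bounds for $\|\Psi_0\|$, $\|z_0\|$ and $1/\min|f_0|$.*

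*Proof.* We work in a closed ball around $\Psi_0$ on which $|f|\ge\frac12\min|f_0|$. The form $E$ differs from the square of an equivalent norm on $\mathcal V$ by a bounded form of finite rank. Since $\mathcal V\to L^2(b\,dx)$ is injective, there is a constant $C_0$ such that

$$|z|_b^2=E(z,z)+C_0\int b|z|^2dx$$

is equivalent to $\|z\|^2$, uniformly in the ball. Otherwise there would be unit vectors tending to zero in $L^2(b\,dx)$, hence weakly in $\mathcal V$, with $\limsup E\le0$. This is impossible, because the finite rank part tends to zero along them.

Thus $E$ is a closed semibounded form and defines a self-adjoint operator $L_b$ in $L^2(b\,dx)$. By the spectral theorem, $(1+i\tau L_b)^{-1}$ is a contraction for $|\cdot|_b$ when $\tau$ is real.

We discretize time with step $\tau>0$. Let $b_k=|\Psi_k|^{2q-2}$, $b_{-1}=b_0$, and

$$z_{k+1}=(1+i\tau L_{b_k})^{-1}\Big(\frac{b_{k-1}}{b_k}z_k\Big),\qquad \Psi_{k+1}=\Psi_k+\tau z_{k+1}.$$

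By induction,

$$i\int b_kz_{k+1}\bar\zeta\,dx=E(\Psi_{k+1},\zeta),\qquad\zeta\in\mathcal V. \tag{13}$$

In the ball we have $\|b_{k-1}/b_k-1\|_X\le C\tau\|z_k\|$. It follows that

$$|z_{k+1}|_{b_k}\le|z_k|_{b_{k-1}}\big(1+C\tau|z_k|_{b_{k-1}}\big).$$

Hence the $z_k$ stay bounded and the $\Psi_k$ stay in the ball for $k\tau\le t_0$, where $t_0>0$ depends only on the stated bounds.

The piecewise linear interpolants are uniformly Lipschitz. Along a sequence $\tau\to0$, their quotients by $\phi$ converge uniformly in $(t,x)$ and weakly in $X$ at each time. Their time derivatives converge weakly-$*$ in $L^\infty(0,t_0;\mathcal V)$. Eq. (13) passes to the limit and gives a solution. Taking weak limits of $z_{k+1}$ at a fixed time shows that it is regular at each time. Negative times are treated with $\tau<0$.

For uniqueness, let $d=\Psi_1-\Psi_2$ be the difference of two solutions. Subtracting their equations (12), taking $\zeta=d$ and keeping the imaginary part, we obtain

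$$\operatorname{Re}\int b_1d_t\bar d\,dx=\operatorname{Re}\int(b_2-b_1)\,\partial_t\Psi_2\,\bar d\,dx .$$

On compact time intervals, $|b_2-b_1|\,|\partial_t\Psi_2|\le Cb_1|d|$ and $|\partial_tb_1|\le Cb_1$. Gronwall's inequality for $\int b_1|d|^2dx$ gives $d=0$. ∎

### 4.2 Conservation of Energy, Momentum and Probability

Taking $\zeta=\Psi_t$ in eq. (12) gives $dE/dt=2\operatorname{Re}E(\Psi,\Psi_t)=0$.

For the momentum we integrate by parts, using that $\rho\to0$ and that $\theta_t$ is bounded:

$$\frac{dP}{dt}=\int(\rho_t\theta_x-\rho_x\theta_t)\,dx=2q\int b\operatorname{Im}(\bar\Psi_t\Psi_x)\,dx=-q\big[|\Psi_x|^2\big]_{-\infty}^{\infty}.$$

Now $\Psi_{xx}=-ib\Psi_t=O(|x|^{2q-1})$ is integrable. So $w_x$ has limits at both ends, and they vanish because $w_x\in L^2$. Thus $|\Psi_x|\to c$ at both ends, and $P$ is conserved.

With joined ends we may also take $\zeta=\Psi$, which gives

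$$E=i\int\rho\chi\,dx. \tag{14}$$

Since $E$ is real, $\int\rho\xi\,dx=0$. Therefore $N$ is conserved and, by eq. (2), $U(+\infty)=U(-\infty)$.

### 4.3 Stability of the Solitons

**Theorem 3.** *Let $q<0$ and $\ell>0$, with either boundary condition. For every $\varepsilon>0$ there is $\delta>0$ such that each solution with $\|\Psi(0)-\phi\|<\delta$ satisfies*

$$\inf_{\alpha,x_0}\big\|e^{-i\alpha}\Psi(t,\cdot+x_0)-\phi\big\|<\varepsilon$$

*on its whole interval of existence.*

In particular, the density remains within a relative error $O(\varepsilon)$ of a translated soliton density, uniformly in $x$.

*Proof.* Both $E$ and $P$ are continuous and conserved. It therefore suffices to show that states $\Psi_k$ with $E\to E_*$ and $P\to P_*$ have a subsequence converging to $\phi$, after translations and changes of phase.

Eq. (11) gives $c_k\to1$ and $m_k\to1$. We arrange that $|\Psi_k(0)|=m_k$ and $\gamma_k=c_k$. Then $w_k(0)$ is bounded, and eq. (6) gives

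$$\|w_k'\|_2^2\le C(1+\|w_k'\|_2).$$

So $f_k=\Psi_k/\phi$ is bounded in $X$. A subsequence converges weakly in $X$, and uniformly, to some $f$. The limit $\Psi=\phi f$ has $\gamma=1$ and $\min|\Psi|=|\Psi(0)|=1$. By uniform convergence it is a state. In the expression

$$P(\Psi_k)=\int|\phi f_k|^{2q}\operatorname{Im}\Big(\frac{\phi'}{\phi}+\frac{f_k'}{f_k}\Big)dx,$$

$f_k'$ converges weakly in $L^2((1+x^2)dx)$ and the other factors converge uniformly. Hence $P(\Psi)=P_*$.

All terms of eq. (6) except the first are weakly continuous, so $E(\Psi)\le E_*$. Theorem 1 and our normalization force $\Psi=\phi$. The convergence $E(\Psi_k)\to E_*$ then gives $\|w_k'\|_2\to0$. Since also $w_k(0)\to0$ and $\gamma_k\to1$, we conclude that $\|\Psi_k-\phi\|\to0$. ∎

## 5. The Integrable Case $q=-1$

### 5.1 Lax Pair

Let $q=-1$, so that $\rho=r^{-2}$, and let $V(x)$ be any smooth real potential. With $h=r^3(r_{xx}-Vr)$, eq. (2) reads

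$$\rho_t=2U_x,\qquad \theta_t=h-U^2 .$$

Since $\theta_x=\rho U$, these relations imply

$$\rho_t=2U_x,\qquad(\rho^2U)_t=\rho h_x . \tag{15}$$

Conversely, eq. (15) gives back eq. (1) up to a phase depending only on $t$.

We are going to show that eq. (15) is the compatibility condition of

$$\varphi_{xx}=\big(V-2\lambda\rho^2U-\lambda^2\rho^2\big)\varphi,\qquad \varphi_t=\lambda\big[2r^2\varphi_x-(r^2)_x\varphi\big], \tag{16}$$

where $\lambda$ is a spectral parameter. Call $W$ the coefficient in the first equation and put $B=2\lambda r^2$. Compatibility means

$$W_t=-\tfrac12B_{xxx}+2WB_x+W_xB .$$

Direct differentiation gives

$$\tfrac12(r^2)_{xxx}-2V(r^2)_x-V_xr^2=\rho h_x,$$

and $2Y(r^2)_x+Y_xr^2=\rho\,(r^4Y)_x$ for any function $Y$. The condition therefore becomes

$$-2\lambda(\rho^2U)_t-2\lambda^2\rho\rho_t=-2\lambda\rho h_x-4\lambda^2\rho U_x ,$$

which is eq. (15). For $V=0$, eq. (15) is a two-component Harry Dym system of the family studied by Antonowicz and Fordy [10]; see also [11].

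### 5.2 Other Values of $q$

**Proposition 4.** *For $q\ne0,\pm1$, eq. (1) has no time-independent local symmetry of order $n\ge3$.*

*Proof.* We use the first canonical density of Mikhailov, Shabat and Yamilov [12]. Let $u=(\Psi,\bar\Psi)$ and $a=r^{2-2q}$, and let $D$ be the total $x$-derivative. The linearization of the equation $u_t=F$ is $F_*=\Lambda D^2+F_0$, where $\Lambda=\operatorname{diag}(ia,-ia)$ and $F_0$ is a matrix.

A symmetry $G(x,u,\dots,D^nu)$ satisfies $D_tG=F_*G$. Write its linearization as $G_*=\sum G_kD^k$, with $G_n\neq0$. Then $D_tG_*-[F_*,G_*]$ has order at most two.

The coefficient of $D^{n+2}$ shows that $G_n$ is diagonal. The coefficient of $D^{n+1}$ shows that each diagonal entry has the form $g_0=Ca^{n/2}$, with $C$ constant. Choose an entry with $C\ne0$, and let $g_1$ be the same entry of $G_{n-1}$. The coefficient of $D^n$ gives

$$D_tg_0=\pm i\Big[aD^2g_0+2aDg_1-\tbinom n2g_0D^2a-(n-1)g_1Da\Big].$$

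Multiplying by $a^{-(n+1)/2}$, we get

$$-nC\,D_t\,a^{-1/2}=\pm iD\Big[2a^{(1-n)/2}g_1+\tfrac12n(2-n)\,Ca^{-1/2}Da\Big].$$

So $a^{-1/2}=\rho^s$, with $s=(q-1)/(2q)$, must be a conserved density. Up to a total derivative, the continuity equation gives

$$(\rho^s)_t=2qs(s-1)\rho^{s-2}\rho_x\,r^2\theta_x .$$

The variational derivative of this expression with respect to $\theta$ vanishes only if $s=0$ or $s=1$. These are the cases $q=1$ and $q=-1$. ∎

### 5.3 Global Solutions

**Theorem 5.** *Let $q=-1$, $V=0$ and $\ell>0$, with joined ends. The solution starting from any regular state, however far from $\phi$, exists for all $t\in\mathbb R$. In particular, Theorem 3 holds for all time.*

*Proof.* **Change of variable.** As is usual for equations of Harry Dym type, we introduce $y$ by $dy=\rho\,dx+2U\,dt$. By Subsection 4.2, $y$ ranges over a circle of fixed length $N$. The point $x=\infty$ traces a Lipschitz curve $y_\infty(t)$. We have

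$$\xi=-U_y,\qquad\int|\chi_y|^2dy=\int r^2|\chi_x|^2dx .$$

So $(U,\eta)$ is bounded in $H^2\times H^1$ of this circle, locally in time.

From $\rho U=\theta_x$ we get $(\rho U)_t=\eta_x$. From eq. (2) and $\operatorname{Re}(\bar\Psi_t\Psi_{xx})=0$ we get, in the sense of distributions,

$$(\rho\eta)_t=\partial_x\operatorname{Re}(\bar\Psi\Psi_{tx}-\Psi_t\bar\Psi_x)=(\xi_y-2U\eta)_x .$$

Let a dot denote the time derivative at fixed $y$. Away from the curve $y_\infty$ these two laws become

$$\dot U=(\eta-2U^2)_y,\qquad\dot\eta=(\xi_y-4U\eta)_y . \tag{17}$$

This is the linearly well-posed form of the Kaup–Broer–Kupershmidt system [13, 14].

Eq. (17) also holds across the curve. Indeed, densities and fluxes are locally in $L^2$. Any test function is the sum of a Lipschitz function of $t$ alone and a Lipschitz function vanishing on the curve. The latter is an $H^1$ limit of functions vanishing near the curve, so it contributes nothing. The former contributes nothing because $\int U\,dy=\Theta$ and, by eq. (14), $\int\eta\,dy=-E$ are constant.

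**Two conserved quantities.** We are going to check that

$$I_1=\int\big(|\chi|^2-4U^2\eta\big)\,dy,$$

$$I_2=\int\big(|\chi_y|^2+16U\xi\eta_y-10\xi^2\eta-2\eta^3+24U^2|\chi|^2-16U^4\eta\big)\,dy$$

are constant. Eq. (17) gives $\dot\chi=i\chi_{yy}-4(U\chi)_y$ and $\dot U=\eta_y+4U\xi$. For smooth solutions, the time derivatives of $\int|\chi|^2dy$ and of $4\int U^2\eta\,dy$ both equal $4\int\xi|\chi|^2dy$, so $I_1$ is constant. For $I_2$, integration by parts gives the following table.

| Density | Time derivative, up to a $y$-derivative |
|---|---|
| $\xi_y^2+\eta_y^2$ | $20\xi\xi_y^2+12\xi\eta_y^2+8\eta\xi_y\eta_y$ |
| $U\xi\eta_y$ | $-\frac52\xi\xi_y^2+\frac12\xi\eta_y^2+6U\xi^2\eta_y+2\xi^3\eta$ |
| $\xi^2\eta$ | $-2\xi\xi_y^2+2\xi\eta_y^2+2\eta\xi_y\eta_y+8\xi^3\eta$ |
| $\eta^3$ | $-6\eta\xi_y\eta_y+8\xi\eta^3$ |
| $U^2(\xi^2+\eta^2)$ | $-4U\xi^2\eta_y+2\xi^3\eta+\frac23\xi\eta^3+4U^2\xi(\xi^2+\eta^2)$ |
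| $U^4\eta$ | $6U^2\xi(\xi^2+\eta^2)$ |

With the weights $1,16,-10,-2,24,-16$, the right column sums to zero.

To reach our regularity, we mollify in $y$. For $U\in H^2$ and $Y\in H^1$, Friedrichs' commutator lemma gives $U^\epsilon Y^\epsilon-(UY)^\epsilon\to0$ in $H^2$, with the uniform bound $C\|U\|_{H^2}\|Y\|_{H^1}$. Taking $Y=U_y$ and $Y=\eta$, we see that $(U^\epsilon,\eta^\epsilon)$ solves eq. (17) with errors tending to zero in $L^1_{\rm loc}(dt;H^2\times H^1)$. Both $I_1$ and $I_2$ are continuous polynomials on $H^2\times H^1$, so they are conserved in the limit.

**A priori bounds.** We have $|\Psi'|^2=r'^2+\rho U^2$ and

$$r'^2+c^2\ge c^2m^2\rho+2c|r'|\sqrt{1-m^2/r^2}.$$

We insert these in eq. (8) and use $\int_1^\infty(\sqrt{1-u^{-2}}-1)\,du=1-\pi/2$. The result is

$$E\ge2\ell c^2+\int U^2dy+(cm)^2N-2\pi cm\ \ge\ \int U^2dy-\frac{\pi^2}{N}.$$

This step is a version of the Sobolev inequality with negative exponent [15]. It bounds $U$ in $L^2(dy)$ for all times of existence. From now on the norms are taken in $y$.

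By interpolation, $\int U^4dy\le C(1+\|\xi\|_2)$. Since

$$\|\xi\|_2^2+\tfrac12\|\eta\|_2^2\le I_1+8\int U^4dy,$$

both $\|\chi\|_2$ and $\|U\|_\infty$ are bounded. Every term of $I_2$ after the first is then $O(1+\|\chi_y\|_2)$. So $\|\chi_y\|_2$ and $\|\chi\|_\infty$ are bounded as well.

We now return to $x$. From $\Psi(t)=\Psi(0)\exp\int_0^t\chi\,dt'$ we get

$$e^{-C|t|}\le|\Psi(t)/\Psi(0)|\le e^{C|t|},$$

and hence $\|\chi\|_X\le Ce^{C|t|}$. Since $X$ is an algebra, $\|\Psi\|$, $\|\Psi_t\|$ and $1/\min|f|$ stay bounded on bounded time intervals. Proposition 2 then continues the solution indefinitely. ∎

## 6. Final Comments

We have shown that, for every $q<0$, the solitons of the qNLSE with $\ell>0$ are the ground states of a renormalized Hamiltonian at fixed momentum. They are unique up to translation and phase, and they are orbitally stable. This class contains the whole range $0<\beta\le2$.

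Compared with [1], the numerical profiles are replaced by the exact formula (4), and their normalizability is located at $q<-1/2$. The conservation laws now hold in a space that contains the solitons. At $q=-1$, the value illustrated in [1], the model has a Lax pair for every potential, and with joined ends its solitons with $\ell>0$ are stable for all time.

Two questions remain open. Outside the case of Theorem 5 we have not proved that solutions are global, so Theorem 3 holds there only during their lifetime. For $\ell\le0$ the energy method gives no answer, and the failure of minimality for $\ell<0$ does not by itself prove instability.
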